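# THE FRATTINI SUBGROUP FOR SUBGROUPS OF HYPERBOLIC GROUPS: A COUNTING PROOF

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of Kapovich's theorem that finitely generated subgroups of word-hyperbolic groups have finite Frattini subgroups. Hyperbolicity is applied to a single geodesic pentagon, and the rest is counting.

## 1. INTRODUCTION

For a group $H$, let $F(H)$ be its *Frattini subgroup*, the set of elements that lie in every maximal subgroup of $H$. It is a normal subgroup of $H$. The purpose of this note is to give a simpler proof of the following result of I. Kapovich [6].

**Theorem A.** *If $G$ is a word-hyperbolic group and $H\le G$ is finitely generated, then $F(H)$ is finite.*

The following classical observation reduces the theorem to the construction of a proper subgroup.

**Lemma 1.1.** *If $H$ is finitely generated and $K\le H$ maps onto $H/F(H)$, then $K=H$.*

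*Proof.* Otherwise, by finite generation and Zorn's lemma, $K$ lies in a maximal subgroup $M$. Then $H=KF(H)\le M$, which is impossible. □

Kapovich's proof starts from an element of infinite order in $F(H)$, which exists if $F(H)$ is infinite because torsion subgroups of $G$ are finite. He multiplies the generators of $H$ by large powers of this element and shows that the products generate a subgroup with no short nontrivial elements. This requires the quasiconvexity of cyclic subgroups, a description of their commensurators, a cancellation estimate and a local-to-global lemma of T. Delzant.

The theorem was extended to countable non-elementary convergence groups by T. Gelander and Y. Glasner [2], and to countable acylindrically hyperbolic groups by M. Hull [5]. The simplest earlier proof we know is that of G. Goffer, D. Osin and E. Rybak [3], for countable groups with a general type action on a hyperbolic space. It uses the Gromov boundary, the theorem that an unbounded normal subgroup is again of general type, two independent loxodromic elements, their north-south dynamics, and an inductive construction of ping-pong sets. A related boundary argument appears in the work of G. Niblo and B. Williams [7]. The results of [2, 3, 5] are more general than Theorem A, and we do not reprove them.

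Our proof needs none of these tools. We take *any* long element $g\in F(H)$, whose order and powers play no role. Among the translates of a geodesic $[1,g]$ by elements of length at most $r$, only $O(r)$ can follow a given one. Unless $H$ is virtually cyclic, it grows faster than linearly, so we can choose translates that diverge from one another. These give a proper subgroup that maps onto $H/F(H)$. The only outside results we use are the two classical facts about virtually cyclic groups in Proposition 2.1, neither of which involves hyperbolicity.

The plan of modifying the generators so that they generate no short nontrivial element is taken from [6], as is the treatment of virtually cyclic groups. Inequality (1) below is akin to an estimate of G. Arzhantseva and I. Lysenok [1] and to the defining property of the Schottky sets used by S. Gouëzel [4]. The final induction on lengths is in the spirit of Nielsen reduction and of Delzant's lemma. The contribution of this note is to obtain (1) by counting, for an arbitrary long element, and to deduce Theorem A directly from it.

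As in [6], the theorem has the following consequence.

**Corollary B.** *A finitely generated group $L$ that is residually torsion-free word-hyperbolic has $F(L)=1$.*

*Proof.* Let $\phi$ be a homomorphism from $L$ to a torsion-free word-hyperbolic group. Maximal subgroups of $\phi(L)$ pull back to maximal subgroups of $L$, so $\phi(F(L))\le F(\phi(L))$. The latter group is finite and torsion-free, hence trivial. Thus every such $\phi$ kills $F(L)$. □

## 2. BASIC FACTS ABOUT HYPERBOLIC GROUPS AND THE PROOF OF THEOREM A

We count finite groups as virtually cyclic. The two results we quote are as follows.

**Proposition 2.1.** *Let $H$ be a finitely generated group.*

1. (Justin [8]; see also [9] for a short proof.) *If the balls of radius $n$ in a word metric on $H$ have $O(n)$ elements, then $H$ is virtually cyclic.*
2. (Wall [10, Lemma 4.1].) *If $H$ is infinite and virtually cyclic, then it maps with finite kernel onto the infinite cyclic group or the infinite dihedral group.*

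For subgroups of hyperbolic groups, part 1 also follows from the fact, recalled in [6], that such a subgroup is virtually cyclic or contains a free group of rank two.

**Lemma 2.2.** *A virtually cyclic group $H$ has finite Frattini subgroup.*

*Proof.* We may assume that $H$ is infinite. By Proposition 2.1 it maps with finite kernel onto $\langle a\rangle\rtimes\langle b\rangle$, where $a$ has infinite order and $b^2=1$ (possibly $b=1$). For each prime $p$, the preimage of $\langle a^p,b\rangle$ has index $p$ in $H$ and so is maximal. These preimages intersect in the preimage of $\langle b\rangle$, which is finite. □

From now on $G$ is a word-hyperbolic group, and $d$ is the metric on its Cayley graph with respect to a fixed finite generating set. Choose $\delta\ge0$ such that each side of a geodesic triangle lies in the closed $\delta$-neighborhood of the other two. Then each side of a geodesic pentagon lies in the closed $2\delta$-neighborhood of the other four, as one sees by joining its endpoints to the opposite vertex. Put
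$$|g|:=d(1,g),\qquad B(r):=\{g\in G : |g|\le r\},\qquad C:=6\cdot\#B(2\delta).$$

**Proposition 2.3.** *Let $r>2\delta$ be an integer, let $g\in G$ satisfy $|g|\ge 3r$, and let $u\in B(r)$. Then all but at most $Cr$ elements $v\in B(r)$ have the property that*
$$\max\{|zug|,\,|zvg|\}\ \ge\ |z|+|g|-11r\qquad\text{for all } z\in G. \tag{1}$$

*Proof.* Let $\gamma$ be a geodesic from $1$ to $g$, and let $p$ be its vertex with $|p|=3r$. Note that $|vp|\le4r$ for $v\in B(r)$. Call $v\in B(r)$ *bad* if $vp$ is within $2\delta$ of $u\gamma$.

If $v$ is bad, then $vp$ is within $2\delta$ of a vertex $q$ of $u\gamma$, and $d(u,q)\le r+4r+2\delta<6r$. The geodesic $u\gamma$ starts at $u$, so it has at most $6r$ such vertices. This leaves at most $6r\cdot\#B(2\delta)=Cr$ possibilities for $vp$, and hence for $v$.

Now suppose that $v$ is not bad, and let $z\in G$. Consider a geodesic pentagon with sides
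$$v\gamma,\quad [vg,z^{-1}],\quad [z^{-1},ug],\quad u\gamma,\quad [u,v].$$
The point $vp$ of $v\gamma$ is within $2\delta$ of a point $m$ on one of the other four sides. This side is not $u\gamma$, since $v$ is not bad. It is not $[u,v]$, since $d(v,vp)=3r>d(u,v)+2\delta$. So $m$ lies on a geodesic from $z^{-1}$ to some $y\in\{ug,vg\}$. Since $d(1,m)\le 4r+2\delta\le5r$, we get
$$|zy|=d(z^{-1},m)+d(m,y)\ \ge\ (|z|-5r)+(|y|-5r)\ \ge\ |z|+|g|-11r. \qquad\square$$

*Proof of Theorem A.* By Lemma 2.2 we may assume that $H$ is not virtually cyclic. Let $s_1,\dots,s_t$ be nontrivial elements generating $H$, and put $s_0:=1$ and $\ell:=\max_i|s_i|$. The ball of radius $n$ in the word metric of $H$ lies in $H\cap B(\ell n)$. So by Proposition 2.1 there is an integer $R>\max\{\ell,\delta\}$ with
$$\#\big(H\cap B(R)\big)>4tCR .$$
We will show that $F(H)$ lies in the finite set $B(25R)$. Suppose instead that some $g\in F(H)$ has $|g|>25R$.

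Put $r:=2R$. Choose $v_0,\dots,v_t\in H\cap B(R)$, one at a time, so that whenever $i<j$, property (1) holds with each of the triples
$$(s_iv_i,\ s_jv_j,\ g)\qquad\text{and}\qquad (v_i,\ v_j,\ g^{-1})$$
in place of $(u,v,g)$. This is possible because, by Proposition 2.3, each of the at most $t$ indices $i<j$ excludes at most $2Cr=4CR$ values of $v_j$. Define
$$x_i:=s_iv_i\,g\,v_i^{-1},\qquad K:=\langle\, x_ix_j^{-1} : 0\le i,j\le t\,\rangle\le H .$$
The elements $x_i$ and $x_i^{-1}$ are obtained from $s_iv_ig$ and $v_ig^{-1}$, respectively, by right multiplication by elements of $B(2R)$. Hence (1) gives, for all $i\ne j$, $\epsilon=\pm1$ and $z\in G$,
$$\max\{|zx_i^{\epsilon}|,\,|zx_j^{\epsilon}|\}\ \ge\ |z|+|g|-24R\ >\ |z|. \tag{2}$$

**Claim.** Every nontrivial $k\in K$ has $|k|>R$.

Write $k=x_{i_1}x_{i_2}^{-1}\cdots x_{i_{n-1}}x_{i_n}^{-1}$ with alternating exponents and with $n$ minimal. Then $n\ge2$, and consecutive indices are distinct, since otherwise two letters would cancel. Let $z_m$ be the product of the first $m$ letters, so that $z_0=1$ and $z_n=k$. For $0<m<n$ and $\epsilon=(-1)^m$ we have
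$$z_{m-1}=z_mx_{i_m}^{\epsilon},\qquad z_{m+1}=z_mx_{i_{m+1}}^{\epsilon}.$$
By (2), at least one of $z_{m-1}$ and $z_{m+1}$ is longer than $z_m$. Since $|z_1|\ge|g|-3R>R$ and $|z_0|=0$, induction gives $|z_0|<|z_1|<\dots<|z_n|$. Thus $|k|>R$, which proves the Claim.

By the Claim, $s_1\notin K$, so $K\ne H$. On the other hand, $g$ lies in the normal subgroup $F(H)$ and $v_i\in H$, so $x_ix_0^{-1}\equiv s_i$ modulo $F(H)$ for every $i$. Thus $K$ maps onto $H/F(H)$, contradicting Lemma 1.1. Therefore $F(H)\subseteq B(25R)$, and $F(H)$ is finite. □
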